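\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{}{\par\vspace{2mm}}

\newcommand{\R}{\mathbb R}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\XG}{XG}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title{\textbf{Edge-critical subgraphs of Schrijver graphs with almost all edges}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that for fixed $k\geq 3$, the Schrijver graph $\SG(n,k)$ can
  be made edge-critical, with no change in its chromatic number, by
  deleting only $O(n^k)$ of its $\Theta(n^{2k})$ edges. For $k=2$, it
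  suffices to delete $O(n^2\log^2 n)$ edges. The construction of Kaiser
  and Stehl\'{\i}k deletes $\Theta(n^{2k})$ edges. Our bounds also hold
  for Kneser graphs. We prove that $\Omega(n^k)$ deletions are
  necessary if $k=2$, and for every $k$ if the topological lower bound
  on the chromatic number is to remain tight.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $k\geq 2$ and $n\geq 2k$. The \emph{Kneser graph} $\KG(n,k)$ has a
vertex for each $k$-subset of $[n]=\{1,\dots,n\}$, with disjoint
subsets being adjacent. Lov\'asz~\cite{Lov78} proved that its chromatic
number is $n-2k+2$. Call a subset of $[n]$ \emph{stable} if it is
independent in the cycle $C_n$ on $[n]$. The stable $k$-subsets induce
the \emph{Schrijver graph} $\SG(n,k)$. By a theorem of
Schrijver~\cite{Sch78}, this graph still needs $n-2k+2$ colours, while
each of its proper induced subgraphs needs fewer.

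An edge is \emph{critical} if its deletion lowers the chromatic number,
and a graph is \emph{edge-critical} if all its proper subgraphs have
smaller chromatic number. Schrijver graphs appear to be far from
edge-critical. Simonyi and Tardos~\cite{ST20} proved that an edge $AB$
of $\SG(n,k)$ can only be critical if $A$ and $B$ alternate around
$C_n$. For fixed $k$ and large $n$, such edges make up a fraction of
about $2/\binom{2k}k$ of all the edges.

Kaiser and Stehl\'{\i}k described an edge-critical
$(n-2k+2)$-chromatic spanning subgraph $\XG(n,k)$ of $\SG(n,k)$, first
for $k=2$~\cite{KS20} and then in general~\cite{KS22}. For $k=2$, they
showed that it keeps asymptotically $2/3$ of the edges. In general, an
edge $AB$ of $\XG(n,k)$ is determined by $A\cup B$ and a subset of
$[k-1]$ (its control elements), so the fraction kept is at most
$2^k/\binom{2k}k+o(1)$, which is exponentially small in $k$. How many
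edges does one really have to delete?

Our main result says that almost all edges can be kept, even in the
Kneser graph. Throughout the paper, $k$ is fixed and implicit constants
may depend on it.

\begin{theorem}\label{thm:main}
  Let $k\geq 2$ and $n\geq 2k$, and let $G$ be $\SG(n,k)$ or
  $\KG(n,k)$. There is a set $K\subseteq[n]$, of size $O(1)$ if
  $k\geq3$ and $O(\log n)$ if $k=2$, and an edge-critical
  $(n-2k+2)$-chromatic subgraph of $G$ that contains every edge $AB$ of
  $G$ with $|(A\cup B)\cap K|<k$.

  In particular, this subgraph misses only $O(n^k)$ edges of $G$ if
  $k\geq 3$, and only $O(n^2\log^2n)$ edges if $k=2$.
\end{theorem}

Thus the number of deleted edges drops from the order $n^{2k}$
in~\cite{KS22} to, for $k\geq3$, the order of the number of
\emph{vertices}. If $G=\SG(n,k)$, the subgraph is spanning by
Schrijver's theorem.

To discuss the sharpness of the bound, call a subgraph $H$ of
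$\KG(n,k)$ \emph{topologically tight} if the box complex bound
$\chi(H)\geq\ind B_0(H)+1$ (see~\cite{MZ04} and
Section~\ref{sec:preliminaries}) gives the value $n-2k+2$. We prove
Theorem~\ref{thm:main} by constructing a topologically tight graph $H$
in which all the edges named in the theorem are critical. For
$k\geq 3$, the number of edges missing from $H$ is optimal up to a
constant factor:

\begin{theorem}\label{thm:lower}
  Let $k\geq2$ and $\delta>0$ be fixed, and let $G$ be $\SG(n,k)$ or
  $\KG(n,k)$. Let $H$ be an $(n-2k+2)$-chromatic subgraph of $G$ which
  is edge-critical or has at least $\delta n^{2k}$ critical edges. If
  $k=2$, or if $H$ is topologically tight, then $H$ misses
  $\Omega(n^k)$ edges of $G$.
\end{theorem}

We do not know whether the topological hypothesis can be dropped for
$k\geq3$, or whether a logarithmic factor is needed for $k=2$. Also,
unlike the result of~\cite{KS22}, Theorem~\ref{thm:main} has content
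only when $n$ is large compared to $k$, and its last step is not
explicit: we pass from $H$ to an arbitrary edge-critical subgraph with
the same chromatic number. This step only affects edges with at least
$k$ elements in $K$, and we do not claim that it preserves topological
tightness.

Two features of our construction come from~\cite{KS20,KS22}. A few fixed
elements of $[n]$ are used to make distant edges critical, and each
colouring assigns a private colour to every element outside a small set.
The idea of making a dense set of edges critical by attaching sparse
gadgets goes back to Toft~\cite{Tof70}.

Section~\ref{sec:preliminaries} contains two general lemmas. We define
$H$ in Section~\ref{sec:definition} and find its chromatic number in
Section~\ref{sec:chi}. Theorems~\ref{thm:main} and~\ref{thm:lower} are
proved in Sections~\ref{sec:critical} and~\ref{sec:lower},
respectively.

\section{Preliminaries}
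\label{sec:preliminaries}

From now on, $G$ is $\SG(n,k)$ or $\KG(n,k)$. The members of $[n]$ are
called \emph{elements}, and the word \emph{vertex} always refers to a
$k$-set. We write $[a,b]=\{a,a+1,\dots,b\}$.

A \emph{zoning} is a sequence $(Z_1,\dots,Z_{2k})$ of disjoint subsets
of $[n]$. If $G=\SG(n,k)$, we also require the sets
$Z_1\cup Z_3\cup\dots\cup Z_{2k-1}$ and
$Z_2\cup Z_4\cup\dots\cup Z_{2k}$ to be stable. Thus, for any choice of
$w_s\in Z_s$, the sets $\{w_1,w_3,\dots,w_{2k-1}\}$ and
$\{w_2,w_4,\dots,w_{2k}\}$ form an edge of $G$. The zoning
\emph{splits} the edges obtained in this way. The following is a
standard hashing argument (compare~\cite{AYZ95}).

\begin{lemma}\label{l:zoning}
  There is a family $\ZZ$ of $O(\log n)$ zonings such that every edge
  of $G$ is split by a member of $\ZZ$.
\end{lemma}
\begin{proof}
  Label the elements independently and uniformly at random with numbers
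  from $[0,2k]$, and let $Z_s$ consist of the elements labelled $s$. If
  $G=\SG(n,k)$, discard each element that has a neighbour on $C_n$ with
  a nonzero label of the same parity. The result is a zoning. It splits
  a given edge $AB$ whenever the elements of $A\cup B$ receive suitable
  labels and all their other neighbours receive $0$. This has
  probability at least $(2k+1)^{-6k}$. Since there are fewer than
  $n^{2k}$ edges, $O(\log n)$ independent trials suffice.
\end{proof}

For $k\geq 3$, we only need $|\ZZ|=o(n)$, so randomness can be avoided.
Any $6k$ elements are distinct modulo some prime $p=O(\log n)$, and one
may use all labellings that put the labels $1,\dots,2k$ on $2k$ residue
classes modulo such a prime.

We now turn to topology. The \emph{box complex} $B_0(H)$ of a graph $H$
can be viewed as the space of all functions $\varphi\colon V(H)\to\R$
with $\sum_V|\varphi(V)|=1$ such that $UV$ is an edge whenever
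$\varphi(U)>0>\varphi(V)$. A map $F$ is \emph{odd} if it is continuous
and $F(-\varphi)=-F(\varphi)$. A subgraph $H$ of $G$ is
\emph{topologically tight} if there is no odd map
\[
  B_0(H)\to\R^{n-2k+1}\setminus\{0\}.
\]
In this case $\chi(H)=n-2k+2$, since summing $\varphi$ over the classes
of a proper $(n-2k+1)$-colouring would give such a map.

A pair $(P,Q)$ of disjoint subsets of $[n]$ is \emph{alternating} if
there are elements $x_1<\dots<x_{2k}$ lying alternately in $P$ and $Q$,
starting with either set. A vertex of a bipartite graph is
\emph{universal} if it is adjacent to the whole opposite side, and
\emph{dominated} if its neighbourhood is contained in that of another
vertex on its own side. The next lemma combines the sphere used by
B\'ar\'any~\cite{Bar78} and Schrijver~\cite{Sch78} with the usual
carrier argument (see~\cite{Bjo95}).

\begin{lemma}\label{l:carrier}
  Let $H$ be a subgraph of $G$. Suppose that each alternating pair
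  $(P,Q)$ is assigned a nonempty set $\VV(P,Q)$ of vertices of $H$
  contained in $P$, in such a way that the following hold:
  \begin{enumerate}[label=(\roman*)]
  \item $\VV(P,Q)\subseteq\VV(P',Q')$ whenever $P\subseteq P'$ and
    $Q\subseteq Q'$,
  \item the bipartite graph $H_{PQ}$ formed by the edges of $H$ between
    $\VV(P,Q)$ and $\VV(Q,P)$ has a universal vertex, possibly after
    the removal of one dominated vertex.
  \end{enumerate}
  Then $H$ is topologically tight.
\end{lemma}
\begin{proof}
  Let $X(P,Q)$ consist of the points of $B_0(H)$ of the form $(p-q)/2$,
  where $p$ and $q$ are probability distributions on $\VV(P,Q)$ and
  $\VV(Q,P)$, respectively. By (ii), this space is nonempty and
  contractible. Indeed, we can move the weight of the dominated vertex
  to a vertex dominating it, and then move all the weight on one side
  to the universal vertex. This deformation retracts $X(P,Q)$ onto a
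  simplex.

  Put $d=n-2k$ and consider the $(d+1)$-dimensional space
  \[
    L=\Bigl\{x\in\R^n:\ \sum_{i=1}^n i^jx_i=0
    \text{ for } 0\leq j\leq 2k-2\Bigr\}.
  \]
  For nonzero $x\in L$, the positive and negative supports of $x$ form
  an alternating pair $(P,Q)$. Otherwise, some polynomial of degree at
  most $2k-2$ would have the sign of $x_i$ at each $i$ in the support
  of $x$, contrary to the definition of $L$.

  The coordinate hyperplanes cut the unit sphere $S^d$ of $L$ into
  cells, on each of which $(P,Q)$ is constant. We build an odd map
  $g\colon S^d\to B_0(H)$ sending each cell into its space $X(P,Q)$, by
  induction on the dimension of the cells. By (i), the boundary of a
  cell is already mapped into this contractible space, so the map
  extends over the cell. It is then defined on the opposite cell by
  oddness.

  The map $g$ is null-homotopic, because $(p-q)/2$ can be moved
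  linearly to $p$, and the nonnegative functions in $B_0(H)$ form a
  simplex. Hence $g$ extends over one hemisphere of $S^{d+1}$, and so
  to an odd map $S^{d+1}\to B_0(H)$. By the Borsuk--Ulam theorem, there
  is no odd map $S^{d+1}\to\R^{d+1}\setminus\{0\}$, and the lemma
  follows.
\end{proof}

\section{Definition of $H$}
\label{sec:definition}

We assume that $n$ is large. For each edge $e$ that is to become
critical, we are going to write down an improper $(n-2k+1)$-colouring,
and delete all its monochromatic edges except $e$. The colourings are
designed so that very few edges are deleted in total.

\subsection*{Blocks}

Fix a family $\ZZ$ as in Lemma~\ref{l:zoning}, and assign to each edge
of $G$ one zoning in $\ZZ$ that splits it. Set
\[
  h=2k+6,\qquad m=h+2k+4,\qquad N=m+2k-2.
\]
We choose disjoint intervals of $C_n$, called \emph{blocks}. Each block
starts with one unused element and ends with an interval of $N$
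elements, its \emph{core}. Each block also has a \emph{type}, which is a
$(k-1)$-subset $T$ of $[N]$.
\begin{itemize}
\item If $k\geq3$, there are $2k+1$ blocks of each type. Between the
  unused element and the core, each block has $2|\ZZ|$ elements called
  \emph{keys}: a first and a second key for each zoning in $\ZZ$.
\item If $k=2$, there are no keys. Instead, each block is associated
  with one zoning, and there are $2k+1$ blocks for each combination of a
  type and a zoning in $\ZZ$.
\end{itemize}
Note that no element of a core is adjacent on $C_n$ to another core, and
no key is adjacent to an element outside its block.

Let $K$ be the union of the cores; its size is as stated in
Theorem~\ref{thm:main}. The elements of $K$ are \emph{marked}, and the
\emph{position} of a marked element is its rank in its core. An edge
$AB$ of $G$ is \emph{regular} if $A\cup B$ has at most $k-1$ marked
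elements. A block $D$ of type $T$ \emph{serves} a regular edge $AB$ if
\begin{itemize}
\item $A\cup B$ is disjoint from $D$,
\item the positions of all marked elements of $A\cup B$ belong to $T$,
  and
\item in case $k=2$, the zoning of $AB$ is that of $D$.
\end{itemize}
Since $A\cup B$ meets at most $2k$ blocks, every regular edge is served
by some block.

\subsection*{Colourings}

Fix a block $D$ with core $C$ and type $T$. To simplify the notation,
rotate $C_n$ so that $C=[1,N]$. The \emph{head} of $C$ is $[1,h]$, and
its \emph{tail} is $[h+1,N]$. The vertices
\[
  I_i=\{i,i+2,\dots,i+2k-2\},\qquad 1\leq i\leq m,
\]
are called \emph{short}.

Let $e=AB$ be an edge served by $D$, with zoning $(Z_1,\dots,Z_{2k})$.
Write $W=A\cup B=\{w_1,\dots,w_{2k}\}$, where $w_s\in Z_s$. If
$k\geq3$, also let $w_{-1}$ and $w_0$ be the first and second key of
this zoning in $D$. Let $S_e$ consist of $C$ and all the elements $w_s$.
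To each $w_s$ we attach a vertex $J_s\subseteq S_e$:
\begin{itemize}
\item If $k=2$, then $J_s=\{s+1,s+5\}$ for $1\leq s\leq4$.
\item If $k\geq3$, then $J_{-1}=\{2\}\cup\{6,8,\dots,2k+2\}$. For even
  $s\geq0$, the set $J_s$ is obtained by padding $\{w_{s-1},w_{-1}\}$ to
  size $k$ with the first terms of the sequence $3,5,7,\dots$. For odd
  $s\geq1$, we pad $\{w_{s-1},w_0\}$ with the first terms of
  $2,4,6,\dots$. (For $s=0,1$, the set being padded has only one
  element.)
\end{itemize}
These sets are distinct, stable and not short. Each of them meets $C$
in a nonempty subset of $[2,h-1]$, whose elements have the parity of
$s-1$.

A \emph{trigger} is a vertex that occurs as $J_s$ for some edge served
by $D$. A vertex that is neither short nor a trigger is \emph{ordinary}.

\begin{observation}\label{obs:trigger}
  Let $e$ and $e'$ be served by $D$. If the trigger $J_s$ of $e$ is
  contained in $S_{e'}$, then it is also the trigger $J_s$ of $e'$.
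\end{observation}
\begin{proof}
  This is clear if $J_s\subseteq C$. Otherwise $J_s$ contains a key, so
  $e$ and $e'$ have the same zoning and the same keys. If $s\geq2$, then
  $w_{s-1}$ is the only element of $S_{e'}\setminus D$ in $Z_{s-1}$.
\end{proof}

We need two more kinds of vertices. A \emph{probe} consists of $k-1$
elements of the tail and one element outside $C$. A \emph{sink} is
either $I_1$ or a stable $k$-subset of $[m-1,N]$ containing $N$.

Let $G'$ be obtained from $G$ by removing the unstable vertices that
are contained in a core (so $G'=G$ for Schrijver graphs). Define a
colouring $f_{D,e}$ of $G'$ by applying to a vertex $V$ the first of the
following rules that fits.
\begin{enumerate}[label=(R\arabic*)]
\item If $V\not\subseteq S_e$, its colour is the least element of
  $V\setminus S_e$.
\item The colour of $I_i$ is $i-1$ for $i\geq2$, the colour of $I_1$ is
  $m-1$, and the colour of $J_s$ is $w_s$.
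\item If $V\subseteq C$ or $V$ meets the head, its colour is
  $\min(V\cap C)$.
\item If $V$ is a probe, its colour is its element $w_s$ outside $C$.
\item The colour of $A$ and $B$ is $m-1$. If $k\geq3$, any other
  $V\subseteq W$ gets colour $w_s$, where $s$ is least with
  $w_{s-1},w_s\in V$, or colour $m-1$ if there is no such $s$.
\item Otherwise, the colour of $V$ is $h+2+s$, where $s$ is least with
  $w_s\in V$.
\end{enumerate}
The only stable $k$-subset of $[m,N]$ is $I_m$, so the colour in (R3) is
at most $m-1$. The colour in (R6) lies in $[h+1,m-2]$. Thus all colours
belong to $[n]\setminus[m,N]$, a set of size $n-2k+1$.

An edge of $G'$ is \emph{deleted by $D$} if, for some edge $e$ served by
$D$, it is monochromatic in $f_{D,e}$ and different from $e$. The graph
$H$ is obtained from $G'$ by removing the edges deleted by all the
blocks.

\subsection*{The deleted edges}

\begin{lemma}\label{l:deleted}
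  Every monochromatic edge of $f_{D,e}$ other than $e$ has both ends
  contained in $S_e$, and has one of the following forms:
  \begin{enumerate}[label=(E\arabic*)]
  \item $I_{i+1}V$, where $V$ is ordinary, $V$ meets the head or is
    contained in $C$, and $i=\min(V\cap C)$;
  \item $J_sV$, where $V$ is a probe containing $w_s$;
  \item $UV$, where $U\neq I_{h+1}$ is contained in the tail, while $V$
    misses the head and has at least two elements outside $C$;
    moreover, $V$ is not an end of $e$, and $V$ meets $D$ if $k\geq3$;
  \item $UV$, where $U$ is a sink and $V$ is a sink or a subset of $W$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  All vertices with a given colour outside $S_e$ share an element.

  A vertex of colour $w_s$ other than $J_s$ contains $w_s$. If it is not
  a probe, then it is coloured by (R5), so it contains $w_{s-1}$ and
  meets $J_s$. This leaves (E2).

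  A colour $i\leq m-2$ is used on $I_{i+1}$, on vertices containing $i$
  coloured by (R3), and, if $i>h$, on vertices coloured by (R6). The
  last of these share an element. If $i>h$, the vertices of the first
  two kinds lie in the tail and differ from $I_{h+1}$. This gives (E1)
  and (E3).

  Colour $m-1$ is used on all the sinks and on some subsets of $W$. If
  two such subsets are disjoint, they partition $W$ and neither contains
  a pair $w_{s-1},w_s$, so they are the ends of $e$. This leaves (E4).
\end{proof}

\begin{observation}\label{obs:deleted}
  Let $UV$ be an edge deleted by $D$, with its ends in either order.
  \begin{enumerate}[label=(\roman*)]
  \item If $U=I_j$ with $2\leq j\leq h+1$, then $j-1\in V$.
  \item If $U$ is ordinary and meets the head, then $V=I_{i+1}$, where
    $i=\min(U\cap C)$.
  \item $U$ is a trigger if and only if $V$ is a probe.
  \item $U\cup V$ has at most $k-1$ marked elements outside $C$, and
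    their positions belong to $T$.
  \item If neither end is contained in $C$, then $k\geq3$, the edge has
    form (E2), and each end has at most one marked element outside $C$.
  \item $U\cup V$ contains at least $k$ elements of $C$.
  \end{enumerate}
\end{observation}
\begin{proof}
  Parts (i)--(iii) and (v) are read off from Lemma~\ref{l:deleted}. Part
  (iv) holds since $U\cup V\subseteq S_e$ and $D$ serves $e$. For (vi),
  only the situation of (v) needs checking, and there the two ends
  contain at least $(k-2)+(k-1)\geq k$ elements of $C$.
\end{proof}

\section{Chromatic number}
\label{sec:chi}

\begin{proposition}\label{p:tight}
  The graph $H$ is topologically tight. In particular,
  $\chi(H)=n-2k+2$.
\end{proposition}
\begin{proof}
  We apply Lemma~\ref{l:carrier}. Let $(P,Q)$ be an alternating pair; we
  refer to $P$ and $Q$ as the \emph{sides}. A vertex of $H$ contained in
  one side is \emph{separated} if any two of its elements in the same
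  core have an element of the opposite side between them in that core. A
  core is \emph{active} if it contains a separated vertex. For such a
  vertex $U$, choose one element of the opposite side between each two
  consecutive elements of $U$. These $k-1$ elements, the
  \emph{separators} of $U$, form a stable set.

  Let $\VV(P,Q)$ consist of the separated vertices contained in $P$ and,
  if some core is active, also of all the vertices contained in $P$ but
  not in a core. Condition (i) of Lemma~\ref{l:carrier} clearly holds.
  The set $\VV(P,Q)$ is nonempty, because the terms of an alternating
  sequence $x_1<\dots<x_{2k}$ that lie in $P$ form a stable separated
  vertex.

  It remains to verify condition (ii). The vertices of $H_{PQ}$ will be
  called \emph{present}. Two present vertices on opposite sides are
  \emph{partners} if they are non-adjacent in $H$. They are disjoint, so
  this means that the edge between them is deleted by some block. A
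  vertex without a partner is universal. We may therefore assume that
  \begin{equation}\label{eq:partner}
    \text{every present vertex has a partner.}
  \end{equation}

  \begin{claim}\label{cl:active}
    Some core is active.
  \end{claim}
  \begin{claimproof}
    Suppose not. Then all present vertices are separated and none lies
    in a core. By Observation~\ref{obs:deleted}(v), $k\geq3$ and every
    pair of partners consists of a trigger and a probe of some block.
    Take such a trigger $J$ and probe $V$, say with $J\subseteq P$, and
    let $C$ be the core of their block. As $V$ has at least two elements
    in the tail, some $z\in P$ lies between them.

    Replace one element of $J$ by $z$, keeping an element of the head
    and an element outside $C$. The resulting set $J'$ is stable. It is
    separated, since $J$ is separated and an element of $V$ lies between
    the head and $z$. So $J'$ is present. It meets both the head and the
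    tail of $C$, so it is not a trigger or a probe of this block. Nor is
    it a trigger or a probe of another block, as it has two elements in
    $C$. This contradicts~\eqref{eq:partner}.
  \end{claimproof}

  Fix a block $D$, of type $T$, whose core $C$ is active. Note that now
  every vertex contained in one side, but not in a core, is present.

  \begin{claim}\label{cl:one}
    No edge between partners is deleted by a block other than $D$.
  \end{claim}
  \begin{claimproof}
    We use two consequences of Observation~\ref{obs:deleted}(iv) and
    (v). Let $V$ be a vertex with all elements marked, and suppose that
    a block deletes an edge $UV$. First, $V$ meets the core of this
    block. Second, if $V$ has just one element in this core, then $U$ is
    contained in it.

    Suppose that the claim fails for a block $D'$ with core $C'$ and
    type $T'$. By Observation~\ref{obs:deleted}(vi), $P\cup Q$ contains
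    an element of $C'$ whose position is not in $T$. Add to it a stable
    $(k-1)$-subset of $C$ from the same side; such a subset exists since
    $C$ is active. We obtain a present vertex. By
    Observation~\ref{obs:deleted}(iv), the edge to its partner is not
    deleted by $D$, so it is deleted by $D'$, and the partner lies in
    $C'$. Thus $C'$ is active.

    Let $U\subseteq C$ and $U'\subseteq C'$ be any present vertices.
    Choose $u\in U$ with position outside $T'$, and $u'\in U'$ with
    position outside $T$. If $U$ and $U'$ are on the same side, then a
    $k$-subset of $U\cup U'$ containing $u$ and $u'$ is present and has
    no partner. We may thus assume that all the present vertices in $C$
    lie in $P$, and all those in $C'$ lie in $Q$.

    Now $u$ and the separators of $U'$ form a present vertex in $P$. The
    edge to its partner can only be deleted by $D$. So the partner is a
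    present vertex contained in $C\cap Q$, a contradiction.
  \end{claimproof}

  From here on, we use the notation of Section~\ref{sec:definition} for
  the block $D$. By Claim~\ref{cl:one}, Lemma~\ref{l:deleted} and
  Observation~\ref{obs:deleted} apply to every pair of partners.

  \begin{claim}\label{cl:first}
    The vertex $I_1$ is present.
  \end{claim}
  \begin{claimproof}
    The separators of a present short vertex are uniquely determined.
    Hence, for $j\geq2$,
    \begin{equation}\label{eq:descent}
      \text{if $I_j$ is present and $j-1$ is on the opposite side, then
        $I_{j-1}$ is present.}
    \end{equation}
    By Observation~\ref{obs:deleted}(i), it is enough to find a present
    $I_j$ with $j\leq h+1$. In view of
    Observation~\ref{obs:deleted}(ii), we may therefore suppose, for a
    contradiction, that every present vertex meeting the head is a
    trigger.

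    Suppose first that a trigger $J\subseteq C$ is present. Its partner
    is a probe. The separators of $J$, together with a tail element of
    this probe, form a separated vertex meeting both the head and the
    tail. No trigger meets the tail, so this is impossible.
    Consequently, all the present vertices contained in $C$ lie in the
    tail. Let $U$ be one of them.

    Then $P\cup Q$ has no element $x$ in the head. Indeed, if $x$ is on
    the side of $U$, replace the least element of $U$ by $x$; otherwise,
    add $x$ to the separators of $U$. In both cases we would again get a
    separated vertex meeting the head and the tail. In particular, no
    trigger is present, and hence no probe is present.

    Each side contains a stable $(k-1)$-subset of the tail avoiding $N$.
    Any element of this side outside $C$ would extend it to a present
    probe. So $P\cup Q$ lies in the tail. The sinks in the tail share
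    the element $N$, and therefore all edges between partners have form
    (E1). Take the least $j$ such that $I_j$ is present. Its partner
    contains $j-1$, which contradicts~\eqref{eq:descent}.
  \end{claimproof}

  By symmetry, assume that $I_1\subseteq P$.

  \begin{claim}\label{cl:head}
    The odd elements of the head lie in $P$, and the even ones lie in
    $Q$.
  \end{claim}
  \begin{claimproof}
    The edge from $I_1$ to its partner has form (E4). Hence $Q$ contains
    an element $u$ which equals $N$ or lies outside $D$. Suppose that
    $I_j\subseteq P$ is present, where $j<h$. The set
    \[
      V=\{j+1,j+3,\dots,j+2k-3\}\cup\{u\}\subseteq Q
    \]
    is a present vertex meeting the head. It is not short, as
    $j+2k-1<N$. It is not a trigger, since it either meets the tail, or
    has an element outside $C$ but no key. By
    Observation~\ref{obs:deleted}(ii), its partner is $I_{j+2}$. By
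    induction, $I_1,I_3,\dots,I_{h+1}$ are all separated vertices
    contained in $P$, which proves the claim.
  \end{claimproof}

  \begin{claim}\label{cl:ends}
    There are present vertices $A\subseteq P$ and $B\subseteq Q$,
    disjoint from $D$, all of whose partners are sinks.
  \end{claim}
  \begin{claimproof}
    We first find a zoning $Z$ and elements $v_s$, lying in $P$ for odd
    $s$ and in $Q$ for even $s$, such that each $v_s$ is the element
    $w_s$ of some edge served by $D$ and having zoning $Z$. The edge may
    depend on $s$.

    If $k=2$, let $Z$ be the zoning of $D$. By Claim~\ref{cl:head}, each
    $J_s$ is present, and lies in $Q$ for odd $s$ and in $P$ for even
    $s$. By (E2), its partner contains a suitable element $v_s$.

    If $k\geq3$, then $J_{-1}\subseteq Q$ is present by
    Claim~\ref{cl:head}. Its partner contains the first key $v_{-1}$ of
    some zoning $Z$. Suppose that $v_{-1},\dots,v_{s-1}$ have been
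    found, where $0\leq s\leq2k$. Take an edge served by $D$ with zoning
    $Z$ and $w_{s-1}=v_{s-1}$. Its trigger $J_s$ lies on the side of
    $v_{s-1}$: the key in $J_s$ is whichever of $v_{-1},v_0$ has index
    congruent to $s-1$ modulo $2$, and Claim~\ref{cl:head} takes care of
    the padding. So $J_s$ is present. The edge to its partner is
    monochromatic in some $f_{D,e'}$. As $J_s\subseteq S_{e'}$ contains
    a key of $Z$, the zoning of $e'$ is $Z$. By
    Observation~\ref{obs:trigger} and (E2), the partner contains the
    element $w_s$ of $e'$, which we take as $v_s$.

    Put $A=\{v_1,v_3,\dots,v_{2k-1}\}$ and
    $B=\{v_2,v_4,\dots,v_{2k}\}$. Since $Z$ is a zoning, these are
    vertices of $G$. They are disjoint from $D$. Neither is contained in
    a core, since the positions of their marked elements belong to $T$
    and $|T|=k-1$. Hence $A$ and $B$ are present.

    An edge from $A$ or $B$ to a partner must have form (E3) or (E4).
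    For $k\geq3$, form (E3) is excluded because $A$ and $B$ miss $D$.
    For $k=2$, every edge $e$ served by $D$ has zoning $Z$, so if $A$ or
    $B$ is contained in $S_e$, then it is an end of $e$. Again (E3) is
    excluded, and the claim follows.
  \end{claimproof}

  We can now finish the proof. Every partner of $A$ is a sink in $Q$. It
  differs from $I_1$, so it contains $N$. Since $A$ has a partner,
  $N\in Q$, and therefore the only partner of $B$ is $I_1$.

  All sinks have colour $m-1$ in every colouring $f_{D,e}$, so each
  partner of $A$ is also a partner of $I_1$. This means that $I_1$ is
  dominated by $A$ in $H_{PQ}$. After the removal of $I_1$, the vertex
  $B$ is universal. Thus condition (ii) of Lemma~\ref{l:carrier} holds.
\end{proof}

\section{Criticality}
\label{sec:critical}

\begin{proposition}\label{p:critical}
  Every regular edge of $G$ is a critical edge of $H$.
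\end{proposition}
\begin{proof}
  Let $e$ be regular. Neither end of $e$ lies in a core, so $e$ is an
  edge of $G'$. By Observation~\ref{obs:deleted}(vi), no block deletes
  $e$, so $e$ is an edge of $H$. If $D$ is a block serving $e$, then by
  the definition of $H$, the map $f_{D,e}$ is a proper
  $(n-2k+1)$-colouring of $H-e$. By Proposition~\ref{p:tight}, $e$ is
  critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $n$ is bounded in terms of $k$, take $K=[n]$ and any minimal
  $(n-2k+2)$-chromatic subgraph of $G$. Otherwise, the blocks fit into
  $C_n$, since their total length is $O(\log n)$. Let $H^*$ be a minimal
  $(n-2k+2)$-chromatic subgraph of $H$, which exists by
  Proposition~\ref{p:tight}. It is edge-critical, and it contains every
  regular edge by Proposition~\ref{p:critical}. The number of edges of
  $G$ that are not regular is $O(|K|^kn^k)$, which gives the stated
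  bounds.
\end{proof}

\section{The lower bound}
\label{sec:lower}

In this section, $H$ is an arbitrary $(n-2k+2)$-chromatic subgraph of
$G$. A vertex of $G$ is \emph{intact} if all the edges of $G$ incident
with it belong to $H$.

\begin{lemma}\label{l:intact}
  Suppose that $k=2$ or that $H$ is topologically tight. If $AB$ is a
  critical edge of $H$ and $A\cup B$ is stable, then some $k$-subset of
  $A\cup B$ is not intact.
\end{lemma}
\begin{proof}
  Suppose that all $k$-subsets of $A\cup B$ are intact, and let $f$ be a
  proper $(n-2k+1)$-colouring of $H-AB$. The vertices $A$ and $B$ have
  the same colour, say $0$. Every vertex of colour $0$ other than $A$
  meets $B$. If $V\neq A,B$ is a $k$-subset of $A\cup B$, then every
  vertex of colour $f(V)$ meets $V$.

  Assume first that $k=2$. Each of the two other partitions of $A\cup B$
  into pairs includes a pair of nonzero colour. These two pairs share an
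  element, so by symmetry they are $\{a,b\}$ and $\{a,b'\}$, where
  $a\in A$ and $B=\{b,b'\}$. If they have the same colour, then all
  vertices of this colour contain $a$, and we can give this colour to
  $A$. If their colours differ, then every vertex with one of these two
  colours or with colour $0$ meets $\{a,b,b'\}$. We can recolour all
  such vertices with three colours, one for each of $a,b,b'$. In both
  cases, $H$ is $(n-2k+1)$-colourable, a contradiction.

  Now assume that $H$ is topologically tight. Write $A-a+b$ for
  $(A\setminus\{a\})\cup\{b\}$. If, for some $b\in B$, all the sets
  $A-a+b$ with $a\in A$ have colour $0$, then their complements $B-b+a$
  in $A\cup B$ have nonzero colours. Interchanging $A$ and $B$ if
  necessary, we may thus assume that for every $b\in B$, there is a
  vertex $V_b\subseteq A\cup\{b\}$ of nonzero colour.

  For $\varphi\in B_0(H)$, let $\varphi^+=\max(\varphi,0)$ and
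  \[
    \mu_b(\varphi)=\varphi^+(A)\sum_{V\ni b}\varphi^+(V)
    \qquad(b\in B).
  \]
  Define an odd map $F\colon B_0(H)\to\R^{n-2k+1}$, with coordinates
  indexed by the colours, by
  \begin{align*}
    F_0(\varphi)&=-\varphi(A)+\sum_{f(V)=0,\ V\neq A}\varphi(V),\\
    F_c(\varphi)&=\sum_{f(V)=c}\varphi(V)
      +\sum_{b:\,f(V_b)=c}\bigl(\mu_b(\varphi)-\mu_b(-\varphi)\bigr)
      \qquad(c\neq0).
  \end{align*}
  We show that $F$ has no zero, contrary to topological tightness.

  Let $c\neq0$. We claim that the nonzero terms in $F_c(\varphi)$ all
  have the same sign. Two vertices of colour $c$ are non-adjacent, so
  $\varphi$ cannot have opposite signs on them. If $\mu_b(\varphi)>0$,
  then $\varphi(A)>0$, so all the terms $\mu_{b'}(-\varphi)$ vanish.
  Moreover, any vertex $U$ with $\varphi(U)<0$ is then disjoint from $A$
  and avoids $b$. It is therefore disjoint from $V_b$, and
  $f(U)\neq f(V_b)$. The case $\mu_b(-\varphi)>0$ is symmetric, and the
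  claim follows.

  Suppose that $F(\varphi)=0$. By the above, $\varphi$ is supported on
  vertices of colour $0$, and all the $\mu_b(\pm\varphi)$ vanish. If
  $\varphi$ takes both signs, then its support is $\{A,B\}$, since $AB$
  is the only edge within colour $0$. But then
  $F_0(\varphi)=\varphi(B)-\varphi(A)\neq0$. So we may assume that
  $\varphi\geq0$. As $F_0(\varphi)=0$, the support contains both $A$ and
  another vertex of colour $0$. The latter contains some $b\in B$, so
  $\mu_b(\varphi)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  The graph $G$ has $\Theta(n^{2k})$ edges, and we may assume that $H$
  contains at least half of them. Under either hypothesis, $H$ then has
  $\Omega(n^{2k})$ critical edges. Only $O(n^{2k-1})$ edges $AB$ of $G$
  have $A\cup B$ unstable. By Lemma~\ref{l:intact}, there are
  $\Omega(n^{2k})$ edges $AB$ such that $A\cup B$ contains a vertex
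  which is not intact. A given vertex is contained in $A\cup B$ for
  $O(n^k)$ edges $AB$, so $\Omega(n^k)$ vertices are not intact. Each
  missing edge accounts for at most two of them, and the theorem
  follows.
\end{proof}

\end{document}
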